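\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{etoolbox}
\patchcmd{\thebibliography}{\section*}{\section}{}{}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[subsection]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Eg}[Thm]{Example}

\newcommand{\Pa}{\mathrm{Pa}}
\newcommand{\Anc}{\mathrm{Anc}}
\newcommand{\Sk}{\mathrm{Sk}}
\newcommand{\acy}{\mathrm{acy}}
\newcommand{\Ical}{\mathcal{I}}
\newcommand{\sm}{\setminus}
\newcommand{\ins}{\subseteq}
\newcommand{\ot}{\leftarrow}
\newcommand{\oto}{\leftrightarrow}
\newcommand{\Indep}{\mathrel{\perp\!\!\!\perp}}

\title{\bf Markov Equivalence of Graphical Models with Cycles and Latent Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

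\begin{document}
\maketitle

\begin{abstract}
We determine when two directed graphs with both cycles and latent confounding have the same d-separations, and how hard this is to decide. For graphs with only one of the two features, graphical criteria and polynomial-time tests date back to the 1990s. We prove that in general two graphs are Markov equivalent if and only if they have the same \emph{skeleton} and the same \emph{immoralities} relative to every set of nodes. We then show that the problem is coNP-complete, even for graphs of bounded degree whose cycles are disjoint and of length two. Deciding whether an arrowhead is shared by a whole equivalence class is NP-hard, and learning the class of a sparse graph can require exponentially many conditional independence tests. On the positive side, the problem is fixed-parameter tractable in the number of cyclic components that are tied together by confounding. This follows from a new pairwise Markov property for Gaussian distributions. It is also polynomial when the induced bidirected paths have bounded length.
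\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background and related work}

Conditional independences can determine a causal graph only up to \emph{Markov equivalence}, that is, up to graphs with the same d-separations. For directed acyclic graphs (DAGs) this relation is well understood:
\begin{enumerate}
\item[i)] two DAGs are equivalent exactly if they have the same skeleton and the same immoralities (see \cite{VP90}, \cite{Fry90}),
\item[ii)] equivalence can therefore be tested in polynomial time,
\item[iii)] the class of a DAG of bounded degree can be learned from polynomially many independence tests.
\end{enumerate}
Many systems cannot be described by a DAG on the observed variables, because they contain
\begin{enumerate}
\item[I)] latent confounders, or
\item[II)] feedback cycles.
\end{enumerate}

Under (I) alone, all three points have counterparts. Criteria and polynomial-time tests were given in \cite{SR97}, \cite{ARS09} and \cite{HE20}. The arrowheads and tails shared by a whole class can be computed efficiently \cite{Zha08}, and sparse graphs can be learned with polynomially many tests \cite{CMH13}.

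The same three points hold under (II) alone. Richardson characterized equivalence of directed cyclic graphs, tested it in polynomial time, and gave a discovery algorithm that is polynomial on sparse graphs (see \cite{Ric96a}, \cite{Ric96b}). Claassen and Mooij \cite{CM23} simplified his criterion.

When (I) and (II) occur together, d-separation still describes exactly the independences implied by linear Gaussian structural equations (see \cite{SRM98}, \cite{Kos99}). It is also valid for discrete equations that are uniquely solvable on ancestral sets \cite[Thm.~3.8.12]{FM17}. To our knowledge, however, the following two questions have remained open:
\begin{enumerate}
\item[a)] Which graphical features determine the equivalence class of a graph with cycles and latent confounders?
\item[b)] Can equivalence be decided, and a sparse graph be learned, in polynomial time?
\end{enumerate}
Strobl \cite{Str19} gave a sound discovery algorithm for this setting, but its output does not represent all d-separations. Claassen and Mooij \cite{CM23} name complete discovery with cycles and confounders as a goal, and Yao and Mooij \cite{YM25} explain why the existing representations fall short of it. Most recently, Meek and Sadeghi \cite{MS26} characterized equivalence for \emph{separable} mixed graphs. These may contain cycles, but each of them is equivalent to an acyclic graph. Under $\sigma$-separation, the criterion for general non-linear equations, the problem also reduces to the acyclic one (see \cite{MC20}, \cite{YM25}). What remains are the graphs whose d-separations no acyclic graph can express.

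A related hardness result is due to Mogensen \cite{Mog23}. He proved that Markov equivalence of local independence graphs is coNP-complete, also for sparse graphs. That result concerns $\mu$-separation, an asymmetric criterion for stochastic processes, and does not apply to d-separation.

\subsection{Contributions of this paper}

We answer (a) and (b) with an idea of Forr\'e and Mooij \cite{FM17}. To handle cycles and confounding at once, they replace a graph by the family of moralizations of its ancestral subsets, and they treat each strongly connected component as one unit. They use this to compare the Markov properties of a single graph and do not consider equivalence. We use it to compare two graphs. A component enters an ancestral set as a whole, although its nodes may lie in different districts. It therefore acts as one switch that controls several bidirected paths at the same time. Our contributions are:
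\begin{enumerate}
\item A necessary and sufficient criterion for Markov equivalence of arbitrary directed graphs with hyperedges, which answers (a).
\item A negative answer to both parts of (b). For testing equivalence this assumes $\mathrm P\neq\mathrm{NP}$. For learning it is unconditional.
\item Two tests that run in polynomial time when few switches interact. The first contains both classical cases (I) and (II).
\end{enumerate}

\subsection{Results and description of the sections}

In the \emph{Graph Theory} section we recall the moralization criterion and define the \emph{$W$-skeleton} and the \emph{$W$-immoralities} of a graph for a set of nodes $W$. We also define two parameters. The \emph{width} $w(G)$ counts certain cyclic components that confounding ties together. The \emph{length} $\ell(G)$ measures induced bidirected paths.

In the \emph{Markov Equivalence} section we prove, for graphs on $n$ nodes:
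\begin{enumerate}
\item Two graphs are equivalent if and only if they have the same $W$-skeletons and the same $W$-immoralities for all $W$ (Theorem \ref{criterion}).
\item If both graphs have length at most $\ell$, it suffices to compare d-separations on ancestral sets with at most $2\ell+4$ generators (Theorem \ref{short}).
\item For a Gaussian distribution, at most $2^{w(G)}n^3$ vanishing partial correlations imply the global Markov property (Theorem \ref{pairwise}). This gives a test in time $O(2^wn^5)$ for graphs of width at most $w$ (Corollary \ref{fpt}). Acyclic graphs have width $0$, and graphs without confounding have width at most $1$.
\end{enumerate}

In the \emph{Lower Bounds} section we prove:
\begin{enumerate}
\setcounter{enumi}{3}
\item Equivalence is coNP-complete, even for two graphs of bounded degree that differ in one edge and whose cycles are disjoint $2$-cycles (Theorem \ref{conp}).
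\item It is NP-hard to decide whether a given arrowhead is shared by all graphs in a class (Theorem \ref{arrow}).
\item Learning the class of a graph of bounded degree can take $2^{(n-9)/10}$ independence tests (Corollary \ref{queries}).
\end{enumerate}

\subsection{Overview of the results}

Table \ref{overview} places these results next to the known ones.

\begin{table}[ht]
\centering
\begin{tabular}{lll}
\hline
Graphs & Criterion & Deciding equivalence\\
\hline
no cycles, no confounders & \cite{VP90}, \cite{Fry90} & polynomial\\
confounders only & \cite{SR97}, \cite{ARS09} & polynomial\\
cycles only & \cite{Ric96a}, \cite{CM23} & polynomial\\
\hline
both & Theorem \ref{criterion} & coNP-complete (\ref{conp})\\
both, length at most $\ell$ & Theorem \ref{short} & $n^{2\ell+O(1)}$\\
both, width at most $w$ & Corollary \ref{fpt} & $O(2^wn^5)$\\
\hline
\end{tabular}
\caption{Markov equivalence under d-separation.}
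\label{overview}
\end{table}

\section{Graph Theory}

\subsection{Directed Graphs with Hyperedges and Their Moralizations}

In this subsection we fix notation, mostly that of \cite{FM17}, and reduce the comparison of two graphs to pairwise statements.

\begin{Def}[Graphs, districts, moralization]
A \emph{directed graph with hyperedges} (HEDG) $G=(V,E,H)$ consists of a finite directed graph $(V,E)$, possibly with cycles, and a simplicial complex $H$ on $V$. We put $n:=\#V$. For $u\ne u'$ we write $u\oto u'$ if $\{u,u'\}\in H$. If all sets in $H$ have at most two elements, $G$ is a \emph{directed mixed graph} (DMG).
\begin{enumerate}
\item $\Pa^G(W)$ and $\Anc^G(W)$ are the sets of parents and of ancestors of nodes in $W$. Every node is its own ancestor. A set $A$ is \emph{ancestral} if $A=\Anc^G(A)$.
\item A \emph{component} of $G$ is a strongly connected component of $(V,E)$. Every ancestral set is a union of components.
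\item The \emph{districts} of an ancestral set $A$ are the maximal subsets of $A$ that are connected by bidirected edges with both ends in $A$. For a district $D$ we put $\overline D:=D\cup\Pa^G(D)$.
\item For $W\ins V$ the \emph{moralization} $M_G(W)$ is an undirected graph on $A=\Anc^G(W)$. Two distinct nodes are adjacent in it if they both lie in $\overline D$ for some district $D$ of $A$.
\end{enumerate}
\end{Def}

\begin{Def}[d-separation, Markov equivalence]
Let $X,Y,Z\ins V$ be pairwise disjoint. We write $X\Indep_G Y\mid Z$ if every path of directed and bidirected edges between $X$ and $Y$ has a non-collider in $Z$ or a collider outside $\Anc^G(Z)$. The set of these \emph{d-separations} is denoted by $\Ical(G)$. Two HEDGes on $V$ are \emph{Markov equivalent}, written $G\equiv G'$, if $\Ical(G)=\Ical(G')$.
\end{Def}

\begin{Thm}[{\cite[Thm.~2.5.7]{FM17}}]
\label{moral}
We have $X\Indep_G Y\mid Z$ if and only if every path from $X$ to $Y$ in $M_G(X\cup Y\cup Z)$ meets $Z$.
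\end{Thm}

\begin{Rem}
\label{basic}
\begin{enumerate}
\item $M_G(W)$ depends on $W$ only through $\Anc^G(W)$. If $W\ins W'$, then $M_G(W)$ is a subgraph of $M_G(W')$.
\item Only directed and bidirected edges matter, and self-loops do not. Our algorithms therefore take DMGs without self-loops as input. One d-separation can be tested in time $O(n^2)$, by a search in the bipartite graph that joins each district $D$ to the nodes of $\overline D$.
\item For distinct $x,y\in A\ins V$ we abbreviate the statement $\{x\}\Indep\{y\}\mid A\sm\{x,y\}$ by $[x,y\mid A]$. It fails in $G$ if and only if $M_G(A)$ has a path from $x$ to $y$ with no inner node in $A$. If $A$ is ancestral in $G$, it fails if and only if $x$ and $y$ are adjacent in $M_G(A)$.
\end{enumerate}
\end{Rem}

The next lemma is a graphical version of the equivalence of the pairwise and the global Markov property in \cite[\S3.5]{FM17}.

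\begin{Lem}
\label{pairs}
We have $\Ical(G)\ins\Ical(G')$ if and only if $[x,y\mid A]$ holds in $G'$ for every ancestral set $A$ of $G$ and all distinct non-adjacent nodes $x,y$ of $M_G(A)$.
\end{Lem}
\begin{proof}
These statements hold in $G$ by \ref{basic}, so the condition is necessary. Conversely, assume the condition, and suppose that $X\Indep Y\mid Z$ holds in $G$ and fails in $G'$. Put $A:=\Anc^G(X\cup Y\cup Z)$. Then $M_{G'}(X\cup Y\cup Z)$, and hence $M_{G'}(A)$, contains a path from $X$ to $Y$ that avoids $Z$. List those of its nodes that lie in $A$, in their order. Both ends are among them. For consecutive nodes $u,u'$ of the list, $[u,u'\mid A]$ fails in $G'$, so $u$ and $u'$ are adjacent in $M_G(A)$. Thus the list is a path from $X$ to $Y$ in $M_G(A)$ that avoids $Z$. This contradicts \ref{moral}.
\end{proof}

\subsection{Relative Skeletons and Immoralities}

Here we define the two features that will determine the equivalence class. Adjacency in the $W$-skeleton is the familiar existence of an inducing path when $W$ is treated as a set of selection variables (see \cite{RS02}, \cite{Str19}). Immoralities with several inner nodes are modelled on the mutually exclusive conductors of \cite{Ric96a} and the u-structures of \cite{CM23}.

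\begin{Def}
Let $G$ be a HEDG and $W\ins V$.
\begin{enumerate}
\item The \emph{$W$-skeleton} $\Sk_G(W)$ is the undirected graph on $V$ in which $u$ and $u'$ are adjacent if they are adjacent in $M_G(W\cup\{u,u'\})$.
\item A \emph{$W$-immorality} of $G$ is an induced path $(x,v_1,\dots,v_k,y)$ of $\Sk_G(W)$ with $k\ge1$ and $x,y\in W$, such that $v_1,\dots,v_k$ lie in one component of $G$ that is disjoint from $\Anc^G(W)$.
\end{enumerate}
\end{Def}

\begin{Rem}
\label{skel}
\begin{enumerate}
\item $\Sk_G(W)$ grows with $W$ and depends only on $\Anc^G(W)$. Its restriction to $\Anc^G(W)$ is $M_G(W)$.
\item If $u\to u'$, then $u$ and $u'$ are adjacent in every $\Sk_G(W)$. Two nodes $u,u'$ are adjacent in $\Sk_G(W)$ if and only if they are adjacent in $\Sk_G(W\cup\{u,u'\})$.
\item Two nodes $u,u'$ are non-adjacent in $\Sk_G(W)$ if and only if some set $Z\supseteq W\sm\{u,u'\}$ d-separates them. Indeed, an edge persists in every larger moralization, and if there is no edge one can take $Z=\Anc^G(W\cup\{u,u'\})\sm\{u,u'\}$. In particular, equivalent graphs have the same $W$-skeletons.
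\end{enumerate}
\end{Rem}

\begin{Eg}
Let $G$ be the graph $x\to a\rightleftarrows b\ot y$. In every $W$-skeleton the only non-adjacent pair is $x,y$. The only immoralities are $(x,a,y)$ and $(x,b,y)$, for $W=\{x,y\}$.

The DAG with edges $x\to a\ot y$, $x\to b\ot y$, $a\to b$ has the same immoralities as $G$, but a different $\{a\}$-skeleton. The DAG with edges $x\to a\to y$, $x\to b\to y$, $a\to b$ has the same $W$-skeletons as $G$ for all $W$, but no immoralities. Neither is equivalent to $G$, because $x$ and $y$ are d-separated in $G$ both by $\emptyset$ and by $\{a,b\}$.
\end{Eg}

\begin{Lem}
\label{run}
Let $\pi$ be a sequence of distinct nodes whose two ends lie in $W$ and which is not contained in $\Anc^G(W)$. Then $\pi$ has a consecutive piece $(p,\dots,q)$, with at least one inner node, whose inner nodes all lie in one component $S$ of $G$ with
\[ S\cap\Anc^G(W\cup\{p,q\})=\emptyset. \]
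\end{Lem}
\begin{proof}
Among the components that meet $\pi$ and are disjoint from $\Anc^G(W)$, let $S$ be the last one in a topological order of the components. No node of $\pi$ outside $S$ is a descendant of $S$, since such a node would lie outside $\Anc^G(W)$ and in a later component. The ends of $\pi$ are not in $S$. Take a maximal run of consecutive nodes of $\pi$ in $S$, and let $p$ and $q$ be the nodes just before and just after it.
\end{proof}

\subsection{Width and Length}

We now measure how strongly cycles and confounding interact. The \emph{acyclification} $G^\acy$ of \cite[\S2.7]{FM17} extends every hyperedge to the components that it meets. Its districts are therefore the classes of the equivalence relation generated by bidirected edges and by membership in the same component.

\begin{Def}
Let $G$ be a HEDG.
\begin{enumerate}
\item A component $S$ is \emph{split} if it is not contained in one district of $\Anc^G(S)$.
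\item Two components are \emph{linked} if some district of $V$ meets both.
\item The \emph{width} $w(G)$ is the largest number of split components inside one district of $G^\acy$.
\item The \emph{length} $\ell(G)$ is the largest number of nodes on an induced path of the undirected graph formed by $V$ and the bidirected edges.
\end{enumerate}
\end{Def}

\begin{Rem}
A split component has at least two nodes, so acyclic graphs have width $0$. More generally, width $0$ is the hypothesis of \cite[Thm.~2.6.6]{FM17}. Without bidirected edges we have $w(G)\le1$ and $\ell(G)=1$. If every district is a single hyperedge, of any size, then $\ell(G)\le2$.
\end{Rem}

A \emph{sink} of an ancestral set $A$ is a component $S\ins A$ with no directed edge into $A\sm S$. Removing sinks from $A$ leaves an ancestral set, and every node of $A$ is an ancestor of some sink. We say that two disjoint subsets of $A$ \emph{touch} if $M_G(A)$ has an edge between them.

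\begin{Lem}
\label{sinks}
Let $A$ be ancestral.
\begin{enumerate}
\item Two sinks of $A$ that touch are linked.
\item If a sink $S$ of $A$ is not split, then all nodes of $S$ have the same closed neighbourhood in $M_G(A)$, and this neighbourhood is complete.
\end{enumerate}
\end{Lem}
\begin{proof}
Let $u$ be a node of a sink $S$, and let $u\in\overline D$ for a district $D$ of $A$. Then $u$ or a child of $u$ lies in $D$. All children of $u$ in $A$ lie in $S$, so $D$ meets $S$. This gives the first claim. If $S$ is not split, it is contained in a single district $D$ of $A$. Then $\overline D$ is the closed neighbourhood of each $u\in S$.
\end{proof}

\begin{Lem}
\label{generators}
If $u,u'$ are adjacent in $\Sk_G(W)$, then they are adjacent in $\Sk_G(W_0)$ for some $W_0\ins W$ with $\#W_0\le\ell(G)$.
\end{Lem}
\begin{proof}
We have $u,u'\in\overline D$ for a district $D$ of $\Anc^G(W\cup\{u,u'\})$. Choose $d,d'\in D$ with $u\in\{d\}\cup\Pa^G(d)$ and $u'\in\{d'\}\cup\Pa^G(d')$. A shortest bidirected path from $d$ to $d'$ inside $D$ is induced, so it has at most $\ell(G)$ nodes. Each of these nodes that is not an ancestor of $u$ or $u'$ has a descendant in $W$. Put one such descendant into $W_0$. The path then lies in a district of $\Anc^G(W_0\cup\{u,u'\})$.
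\end{proof}

\section{Markov Equivalence}

Throughout this section $G$ and $G'$ are HEDGes on the same set $V$.

\subsection{The General Criterion}

In this subsection we answer question (a). We first describe how two graphs with the same relative skeletons can still differ.

\begin{Def}[Witness]
Assume that $\Sk_G(W)=\Sk_{G'}(W)=:\Sk(W)$ for all $W\ins V$. A \emph{witness for $(G,G')$} is a pair $(W,\pi)$, where $\pi$ is a path in $\Sk(W)$ such that:
\begin{enumerate}
\item the ends of $\pi$ are distinct, lie in $W$, and are non-adjacent in $\Sk(W)$,
\item all inner nodes of $\pi$ lie in $\Anc^{G'}(W)\sm\Anc^G(W)$.
\end{enumerate}
\end{Def}

\begin{Lem}
\label{witness}
Assume that $G$ and $G'$ have the same $W$-skeleton for all $W$.
\begin{enumerate}
\item If $(W,\pi)$ is a witness for $(G,G')$ with ends $x,y$, then $[x,y\mid\Anc^G(W)]$ holds in $G$ and fails in $G'$.
\item If $\Ical(G)\not\ins\Ical(G')$, then there is a witness $(W,\pi)$ for $(G,G')$ in which $\pi$ is a $W$-immorality of $G$.
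\end{enumerate}
\end{Lem}
\begin{proof}
1. Put $A:=\Anc^G(W)$. The nodes $x,y$ are non-adjacent in $M_G(W)=M_G(A)$, so the statement holds in $G$. All nodes of $\pi$ lie in $\Anc^{G'}(W)$. By \ref{skel}, $\pi$ is a path in $M_{G'}(W)$, and hence in $M_{G'}(A)$. It has no inner node in $A$, so the statement fails in $G'$.

2. By \ref{pairs} there are an ancestral set $A$ of $G$ and non-adjacent nodes $x,y$ of $M_G(A)$ such that $M_{G'}(A)$ has a path from $x$ to $y$ with no inner node in $A$. Take a shortest such path. It is induced in $M_{G'}(A)$. It has an inner node, because $x$ and $y$ are non-adjacent in $\Sk(A)$.

Apply \ref{run} to this path, the graph $G$ and the set $A$. Let $\pi=(p,\dots,q)$ be the resulting piece and put $W:=A\cup\{p,q\}$. The inner nodes of $\pi$ lie in one component of $G$ that is disjoint from $\Anc^G(W)$. Since $p,q\in\Anc^{G'}(A)$, we have $\Anc^{G'}(W)=\Anc^{G'}(A)$. This set contains $\pi$, and the restriction of $\Sk(W)$ to it is $M_{G'}(A)$. So $\pi$ is an induced path of $\Sk(W)$. Hence $\pi$ is a $W$-immorality of $G$, and $(W,\pi)$ is a witness.
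\end{proof}

\begin{Thm}[Criterion for Markov equivalence]
\label{criterion}
Two HEDGes on $V$ are Markov equivalent if and only if, for every $W\ins V$, they have the same $W$-skeleton and the same $W$-immoralities.
\end{Thm}
\begin{proof}
($\Longleftarrow$): Suppose that the skeletons agree and that, say, $\Ical(G)\not\ins\Ical(G')$. By \ref{witness} there is a $W$-immorality of $G$ whose inner nodes lie in $\Anc^{G'}(W)$. It is not a $W$-immorality of $G'$.

($\Longrightarrow$): Let $G\equiv G'$. The skeletons agree by \ref{skel}. By \ref{witness} there is no witness for $(G,G')$ and none for $(G',G)$. Let $\pi$ be a $W$-immorality of $G$, with its inner nodes in the component $S$ of $G$.

Since $(W,\pi)$ is not a witness, $\pi$ is not contained in $\Anc^{G'}(W)$. Apply \ref{run} in $G'$. We get a piece $\pi'=(p,\dots,q)$ whose inner nodes lie in one component of $G'$ that is disjoint from $\Anc^{G'}(W')$, where $W':=W\cup\{p,q\}$. Since $\pi$ is induced, $p$ and $q$ are non-adjacent in $\Sk(W)$, and hence in $\Sk(W')$. Moreover, $\pi'$ is a path in $\Sk(W')$.

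If $p$ or $q$ were an inner node of $\pi$, we would have $S\ins\Anc^G(W')$. Then $(W',\pi')$ would be a witness for $(G',G)$. Therefore $\pi'=\pi$ and $W'=W$, so $\pi$ is a $W$-immorality of $G'$. The reverse inclusion follows by symmetry.
\end{proof}

\subsection{Graphs of Bounded Length}

The criterion refers to all subsets of $V$. We show here that small subsets suffice if the induced bidirected paths are short. The number and the size of the cycles are not restricted.

\begin{Thm}
\label{short}
Let $\ell(G),\ell(G')\le\ell\le n$. Then $G\equiv G'$ if and only if the statements
\[ [x,y\mid\Anc^G(W)]\qquad\text{and}\qquad[x,y\mid\Anc^{G'}(W)] \]
each have the same truth value in $G$ as in $G'$, for all $W\ins V$ with $\#W\le2\ell+4$ and all distinct $x,y\in W$. In particular, equivalence can be decided in time $n^{2\ell+O(1)}$.
\end{Thm}
\begin{proof}
Necessity and the running time are clear. Assume that the truth values agree.

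\emph{Step 1: All skeletons agree.} Suppose that $x,y$ are adjacent in $\Sk_{G'}(W)$ but not in $\Sk_G(W)$. By \ref{generators} they are adjacent in $M_{G'}(W_1)$ for a set $W_1$ with $\{x,y\}\ins W_1\ins W\cup\{x,y\}$ and $\#W_1\le\ell+2$. They are non-adjacent in $M_G(W_1)$. So $[x,y\mid\Anc^G(W_1)]$ holds in $G$ and fails in $G'$, contrary to the assumption. The other direction is symmetric.

By \ref{witness} it follows that there is no witness $(W,\pi)$ with $\#W\le2\ell+4$, for either order of the two graphs.

\emph{Step 2: Shrinking a witness.} Suppose that $\Ical(G)\not\ins\Ical(G')$. By \ref{witness} there is a witness $(W,(x,v_1,\dots,v_k,y))$ for $(G,G')$ whose inner nodes lie in one component $S$ of $G$, with $S\cap\Anc^G(W)=\emptyset$. Let $W_0\ins W$ consist of:
\begin{enumerate}
\item the nodes $x$ and $y$,
\item two sets given by \ref{generators} for the edges $x-v_1$ and $v_k-y$,
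\item one $G'$-descendant in $W$ of $v_1$, and one of $v_k$.
\end{enumerate}
Then $\#W_0\le2\ell+4$, both edges belong to $\Sk(W_0)$, and $v_1,v_k\in\Anc^{G'}(W_0)$.

Take a directed path of $G$ from $v_1$ to $v_k$. It lies in $S$. Let $p_0=v_1,\dots,p_m=v_k$ be those of its nodes that lie in $\Anc^{G'}(W_0)$, in their order. We claim that any two consecutive nodes $p,q$ of this list are adjacent in $\Sk(\emptyset)$. If not, they are non-adjacent in $\Sk(\{p,q\})$. The directed path from $p$ to $q$ is a path in $\Sk(\{p,q\})$. Its inner nodes lie in $\Anc^G(q)$ and outside $\Anc^{G'}(W_0)\supseteq\Anc^{G'}(\{p,q\})$. Together with the set $\{p,q\}$ it is thus a witness for $(G',G)$, which Step 1 excludes.

Hence $(x,p_0,\dots,p_m,y)$ is a path in $\Sk(W_0)$. Its ends are non-adjacent there because $W_0\ins W$. Its inner nodes lie in $\Anc^{G'}(W_0)$ and in $S$, and so outside $\Anc^G(W_0)$. This is a witness with $\#W_0\le2\ell+4$, a contradiction. Therefore $\Ical(G)\ins\Ical(G')$, and by symmetry $G\equiv G'$.
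\end{proof}

\subsection{A Pairwise Markov Property and Graphs of Bounded Width}

For acyclic graphs, one vanishing partial correlation for each separable pair of nodes implies the global Markov property of a Gaussian distribution (see \cite{RS02}, \cite{SL14}, and also \cite{KT05}). In this subsection we extend this fact to all HEDGes and derive our second test from it. All Gaussian distributions are assumed to have a positive definite covariance matrix.

\begin{Def}[Basic statements]
A statement $[x,y\mid A]$ is \emph{basic} for $G$ if $x$ and $y$ are non-adjacent in $M_G(A)$ and
\[ A=\Anc^G(\{x,y\}\cup S_1\cup\dots\cup S_k) \]
for some $k\ge0$ and pairwise linked split components $S_1,\dots,S_k$.
\end{Def}

Pairwise linked components lie in one district of $G^\acy$. So there are at most $2^{w(G)}n^3$ basic statements, and they can be listed in time $O(2^{w(G)}n^5)$.

\begin{Thm}[Pairwise Markov property]
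\label{pairwise}
If a Gaussian distribution on $\mathbb R^V$ satisfies the conditional independences given by the basic statements of $G$, then it satisfies those given by all of $\Ical(G)$.
\end{Thm}
\begin{proof}
Let $\Sigma$ be the covariance matrix. Write $K^A:=(\Sigma_{A,A})^{-1}$, and write $\Sigma_{P,Q|R}$ for conditional covariance matrices. For pairwise disjoint sets we have the Schur complement formulas
\begin{align}
K^{A\sm T}_{P,Q}&=K^A_{P,Q}-K^A_{P,T}(K^A_{T,T})^{-1}K^A_{T,Q}\qquad(P,Q,T\ins A),\label{schurK}\\
\Sigma_{P,Q|R\cup T}&=\Sigma_{P,Q|R}-\Sigma_{P,T|R}(\Sigma_{T,T|R})^{-1}\Sigma_{T,Q|R}.\label{schurS}
\end{align}
Also, $K^A_{P,Q}=0$ if and only if $\Sigma_{P,Q|A\sm(P\cup Q)}=0$.

A \emph{violation} in an ancestral set $A$ is a pair $x,y$ of distinct non-adjacent nodes of $M_G(A)$ with $K^A_{x,y}\neq0$. If there are no violations, the distribution is pairwise Markov for every $M_G(A)$. It has a positive density, so it is then globally Markov for every $M_G(A)$, and the claim follows from \ref{moral} (see \cite[Thm.~3.5.4]{FM17}).

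Suppose instead that $A$ is an inclusion-minimal ancestral set with a violation, and put $K:=K^A$. Sinks and touching refer to $A$. By minimality, if $P$ and $Q$ do not touch, and $T$ is a non-empty union of sinks that is disjoint from $P\cup Q$, then
\begin{equation}
K^{A\sm T}_{P,Q}=0\qquad\text{and so}\qquad\Sigma_{P,Q|A\sm(P\cup Q\cup T)}=0.\label{min}
\end{equation}
We will find a violation $x,y$ such that the sinks containing neither $x$ nor $y$ are split and touch pairwise. These sinks are then pairwise linked by \ref{sinks}, and together with $x$ and $y$ they generate $A$. So $[x,y\mid A]$ is basic, which contradicts the hypothesis.

\emph{Case 1: There are two sinks $S,S'$ that do not touch and satisfy $K_{S,S'}\ne0$.} Choose a violation $x\in S$, $y\in S'$. We know that
\begin{equation}
\Sigma_{S,S'|A\sm(S\cup S')}\ne0.\label{nonzero}
\end{equation}
Let $T$ be a third sink and put $R:=A\sm(S\cup S'\cup T)$. By \eqref{min} we have $\Sigma_{S,S'|R}=0$. If $T$ does not touch $S$, then \eqref{min} with $S'$ removed also gives $\Sigma_{S,T|R}=0$. Then \eqref{schurS} contradicts \eqref{nonzero}. So $T$ touches $S$, and likewise $S'$. Since $S$ and $S'$ do not touch, $T$ is split by \ref{sinks}.

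Now suppose that two further sinks $T,T'$ do not touch, and put $R:=A\sm(S\cup S'\cup T\cup T')$. By \eqref{min} with $S\cup S'$ removed, we have $\Sigma_{T,T'|R}=0$. So $\Sigma_{T\cup T',T\cup T'|R}$ is block diagonal, and \eqref{schurS} yields
\[ \Sigma_{S,S'|R\cup T\cup T'}=\Sigma_{S,S'|R\cup T}+\Sigma_{S,S'|R\cup T'}-\Sigma_{S,S'|R}. \]
All three terms on the right vanish by \eqref{min}. This contradicts \eqref{nonzero}. So the violation $x,y$ has the required property.

\emph{Case 2: $K_{S,S'}=0$ for any two sinks $S,S'$ that do not touch.} Partition $A$ into \emph{blocks}: each sink that is not split is one block, and every other node is a block by itself. By \ref{sinks} the nodes of a block have the same closed neighbourhood in $M_G(A)$. Hence the two nodes of a violation lie in distinct blocks that do not touch. For distinct blocks $P,Q$ put
\[ L_{P,Q}:=K_{P,P}^{-1/2}K_{P,Q}K_{Q,Q}^{-1/2},\qquad\rho(P,Q):=\|L_{P,Q}\|, \]
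where $\|\cdot\|$ is the spectral norm. The function $\rho$ is symmetric, and $\rho<1$ because $K$ is positive definite. Among all pairs of distinct blocks that do not touch, choose $P,Q$ with $\rho(P,Q)$ maximal. Then $\rho(P,Q)>0$. For every non-empty union $T$ of sinks that is disjoint from $P\cup Q$, equations \eqref{schurK} and \eqref{min} give
\begin{equation}
K_{P,Q}=K_{P,T}K_{T,T}^{-1}K_{T,Q}.\label{through}
\end{equation}

Suppose that a sink $T$ disjoint from $P\cup Q$ is not split. Then $T$ is a block, and \eqref{through} says that $L_{P,Q}=L_{P,T}L_{T,Q}$. Hence $0<\rho(P,Q)\le\rho(P,T)\rho(T,Q)$, so both factors exceed $\rho(P,Q)$. By \ref{sinks}, $T$ cannot touch both $P$ and $Q$. This contradicts maximality.

Suppose that two sinks $T,T'$ disjoint from $P\cup Q$ do not touch. Then $K_{T,T'}=0$. So the right-hand side of \eqref{through} for $T\cup T'$ is the sum of those for $T$ and for $T'$. This gives $K_{P,Q}=2K_{P,Q}$, contradicting $\rho(P,Q)>0$.

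Finally, choose $x\in P$ and $y\in Q$ with $K_{x,y}\ne0$. Each block lies inside one component, so a sink that contains neither $x$ nor $y$ is disjoint from $P\cup Q$. Thus this violation has the required property.
\end{proof}

To pass from distributions back to graphs we use the following known result.

\begin{Thm}[{\cite{SRM98}, \cite{Kos99}, see also \cite[Thm.~10.1]{Drt16}}]
\label{gauss}
Let $\mathcal N(G)$ be the set of centred Gaussian distributions with covariance $(I-B)^{-1}\Omega(I-B)^{-\top}$. Here $I-B$ is invertible, $B_{u,u'}=0$ unless $u'\to u$, and $\Omega$ is positive definite with $\Omega_{u,u'}=0$ unless $u=u'$ or $u\oto u'$. Then $X\Indep_GY\mid Z$ if and only if the corresponding conditional independence holds in every member of $\mathcal N(G)$.
\end{Thm}

\begin{Cor}
\label{fpt}
We have $\Ical(G)\ins\Ical(G')$ if and only if every basic statement of $G$ holds in $G'$. This can be decided in time $O(2^{w(G)}n^5)$. In particular, Markov equivalence of graphs of width at most $w$ can be decided in time $O(2^wn^5)$.
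\end{Cor}
\begin{proof}
Basic statements belong to $\Ical(G)$, so the condition is necessary. If they hold in $G'$, then they hold in every member of $\mathcal N(G')$. By \ref{pairwise} all of $\Ical(G)$ then holds in every member of $\mathcal N(G')$, and by \ref{gauss} it holds in $G'$. Each basic statement is tested in time $O(n^2)$.
\end{proof}

\section{Lower Bounds}

\subsection{Encoding a Formula in a Graph}

All lower bounds come from one construction, which we describe in this subsection. We represent assignments as paths through layers of literals, as in the classical reduction for paths with forbidden pairs \cite{GMO76}. The difficulty is that a new edge usually creates many new dependences, and some of them are easy to detect. We prevent this with parallel copies of the layers. Short cycles force all copies of a node into the same ancestral sets, and they make each copy a parent of the others.

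\begin{Def}
\label{construction}
Let $\varphi$ be a formula in conjunctive normal form, with variables $z_1,\dots,z_m$ and clauses $C_1,\dots,C_c$. Assume that $(z_i\vee\bar z_i)$ is among the clauses for every $i$. Define \emph{layers}
\[ U_0:=\{s\},\qquad U_h:=\{(h,\lambda)\mid\lambda\in C_h\}\quad(1\le h\le c),\qquad U_{c+1}:=\{t\}. \]
We call $\lambda$ the literal of $(h,\lambda)$. Let $N$ be the undirected graph on $U:=\bigcup_hU_h$ that joins all pairs of nodes in consecutive layers. Let $r\in\{2,3\}$, and let $N_1,\dots,N_r$ be spanning subgraphs of $N$ with $N_{r-1}=N_r=N$. Thus $N_1=N$ if $r=2$, while $N_1$ is arbitrary if $r=3$.

The DMG $G^\circ$ has the nodes $x,y,v$, the nodes $a_i,b_i,z_i,\bar z_i$ for $1\le i\le m$, and $r$ \emph{copies} $u^1,\dots,u^r$ of each $u\in U$. Its edges are:
\begin{enumerate}
\item $a_i\oto a_{i+1}$ and $b_i\oto b_{i+1}$ for $i<m$, and $a_i\oto z_i\oto\bar z_i\oto b_i$ for all $i$,
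\item $a_i\to\lambda$ and $b_i\to\lambda$ for $\lambda\in\{z_i,\bar z_i\}$,
\item $u^j\to u^k$ for all $u\in U$ and $j\ne k$, and $\lambda\to u^j$ for all $j$ if $\lambda$ is the literal of $u$,
\item $u^j\oto\tilde u^j$ for every $j$ and every edge $u-\tilde u$ of $N_j$,
\item $x\to a_1$, and $x\to s^j$ for $j<r$,
\item $t^r\oto b_1$, $t^r\oto y$, $t^r\oto v$ and $y\oto v$.
\end{enumerate}
The DMG $G^{\oto}$ is $G^\circ$ with the additional edge $t^1\oto v$. The DMG $G^{\to}$ is $G^\circ$ with the additional edge $v\to y$.
\end{Def}

The graphs $G^\circ$ and $G^\oto$ have the same ancestral sets, and these do not depend on $N_1$. In both graphs $y$ and $v$ have neither parents nor children. An ancestral set $A$ contains either all or none of the copies of a node $u$. We put $U_A:=\{u\in U\mid u^1\in A\}$.

\begin{Def}
An ancestral set $A$ of $G^\circ$ is \emph{critical} if $v\in A$, the nodes $s$ and $t$ are joined by a path of $N_1$ inside $U_A$, and $A$ contains no complementary pair $z_i,\bar z_i$.
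\end{Def}

\begin{Lem}
\label{gadget}
Let $A$ be an ancestral set of $G^\circ$.
\begin{enumerate}
\item For $r=3$, the graph $M_{G^\circ}(A)$ does not depend on $N_1$.
\item If $A$ is not critical, then $M_{G^\oto}(A)=M_{G^\circ}(A)$.
\item If $A$ is critical and $y\in A$, then $x$ and $y$ are adjacent in $M_{G^\oto}(A)$. They are non-adjacent in $M_{G^\circ}(A)$ and in $M_{G^\oto}(A\sm\{v\})$.
\end{enumerate}
\end{Lem}
\begin{proof}
For $C\ins U$ put $C^j:=\{u^j\mid u\in C\}$. Let $\widehat C$ consist of all copies of the nodes in $C$, together with their literals. By edges (3) and (5),
\begin{equation}
C^j\cup\Pa(C^j)=\begin{cases}\widehat C\cup\{x\}&\text{if }s\in C\text{ and }j<r,\\ \widehat C&\text{otherwise.}\end{cases}\label{closure}
\end{equation}
For $j<r$, no bidirected edge of $G^\circ$ leaves $U^j$. So the districts of $A$ in $G^\circ$ that meet $U^j$ are the sets $C^j$, where $C$ is a connected component of the restriction of $N_j$ to $U_A$.

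1. Only the districts $C^1$ depend on $N_1$. Each such $C$ lies in a connected component $C_*$ of the restriction of $N_2=N$ to $U_A$. By \eqref{closure} we have $\overline{C^1}\ins\overline{C_*^2}$. So the districts $C^1$ contribute no further edges.

2. If $v\notin A$ or $t\notin U_A$, the additional edge does not lie in $A$. Otherwise let $D$ be the district of $t^r$ in $G^\circ$, which contains $v$. Let $C$ be the connected component of $t$ in the restriction of $N_1$ to $U_A$. The only effect of the edge $t^1\oto v$ is to merge the districts $C^1$ and $D$. It therefore suffices to show that $\overline{C^1}\ins\overline D$.

Since $N_1\ins N_r$, we have $C^r\ins D$, and so $\widehat C\ins\overline D$ by \eqref{closure}. It remains to show that $x\in\overline D$ if $s\in C$. A path from $s$ to $t$ meets every layer, including that of each clause $(z_i\vee\bar z_i)$. So for every $i$ the set $A$ contains $z_i$ or $\bar z_i$, and hence their parents $a_i$ and $b_i$. Since $A$ is not critical, it contains both $z_i$ and $\bar z_i$ for some $i$. Then the path
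\[ x\to a_1\oto\cdots\oto a_i\oto z_i\oto\bar z_i\oto b_i\oto\cdots\oto b_1\oto t^r \]
lies in $A$, and $x\in\overline D$.

3. In $G^\oto$ the set $A$ contains a path
\[ x\to s^1\oto\cdots\oto t^1\oto v\oto y, \]
so $x$ and $y$ are adjacent in $M_{G^\oto}(A)$. Now let $D$ be the district of $y$ in $A$ with respect to $G^\circ$. As $y$ has no children, all its neighbours in $M_{G^\circ}(A)$ lie in $\overline D$. The only bidirected edges of $G^\circ$ that leave the set
\[ U^r\cup\{y,v\}\cup\{b_i,\bar z_i\mid1\le i\le m\} \]
are the edges $\bar z_i\oto z_i$, and none of them lies in $A$. So $D$ is contained in this set. The set contains neither $x$ nor a child of $x$, so $x\notin\overline D$. Finally, $M_{G^\oto}(A\sm\{v\})=M_{G^\circ}(A\sm\{v\})$ is a subgraph of $M_{G^\circ}(A)$.
\end{proof}

\begin{Lem}
\label{turn}
We have $G^{\to}\equiv G^\circ$.
\end{Lem}
\begin{proof}
Let $W=X\cup Y\cup Z$ and $A:=\Anc^{G^\circ}(W)$. If $y\notin W$, then $M_{G^\to}(W)=M_{G^\circ}(W)$. If $y\in W$, then $\Anc^{G^\to}(W)=A\cup\{v\}$. Since $v$ lies in the district of $y$, the edge $v\to y$ has no effect on the moralization. So $M_{G^\to}(W)=M_{G^\circ}(A\cup\{v\})$.

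This settles all cases except $y\in W$, $v\notin W$. In that case $v\notin A$. The only bidirected neighbours of $v$ are $y$ and $t^r$, and $y\oto t^r$. So adding $v$ to $A$ enlarges the district $D$ of $y$ by $v$ and merges no districts. Hence $M_{G^\circ}(A\cup\{v\})$ arises from $M_{G^\circ}(A)$ by adding the node $v$ and joining it to the complete set $\overline D$. Any path through $v$ can be shortened to avoid $v$. Therefore $Z$ separates $X$ from $Y$ in one of these graphs if and only if it does so in the other. Now apply \ref{moral}.
\end{proof}

\begin{Lem}
\label{dichotomy}
Call a path in $N_1$ \emph{consistent} if no two of its literals are complementary.
\begin{enumerate}
\item If $N_1$ has no consistent path from $s$ to $t$, then $G^\oto\equiv G^\circ\equiv G^\to$.
\item If $N_1$ has such a path, then some d-separation of $G^\circ$ fails in $G^\oto$. Moreover, $v\notin\Anc^F(y)$ for every HEDG $F\equiv G^\oto$.
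\end{enumerate}
\end{Lem}
\begin{proof}
1. An ancestral set $A$ contains the literals of all nodes of $U_A$. So there is no critical set, and the claim follows from \ref{gadget}, \ref{moral} and \ref{turn}.

2. Let $A$ be the set of ancestors of $y$, of $v$, and of the copies of the nodes on the path. The literals in $A$ are exactly those of the path, so $A$ is critical. By \ref{gadget}, $[x,y\mid A]$ holds in $G^\circ$ and fails in $G^\oto$, while $[x,y\mid A\sm\{v\}]$ holds in $G^\oto$.

Let $F\equiv G^\oto$ and suppose that $v\in\Anc^F(y)$. Then $M_F(A\sm\{v\})=M_F(A)$. The set $A\sm\{x,y,v\}$ separates $x$ from $y$ in this graph, and so does the larger set $A\sm\{x,y\}$. Thus $[x,y\mid A]$ holds in $F$, a contradiction.
\end{proof}

\begin{Rem}[Sparsity]
\label{sparse}
Suppose that each clause has at most three literals, and that each literal occurs in at most four clauses if $r=2$, or in one clause if $r=3$. Then every node of $G^\circ$ and of $G^\oto$ lies on at most $12$ edges and has at most $7$ ancestors. Two nodes that are adjacent in the $\emptyset$-skeleton are joined by a path inside the set of their ancestors, so their distance is at most $13$. Hence the $\emptyset$-skeleton also has bounded degree. This is the notion of sparsity used in \cite{CMH13}.
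\end{Rem}

\subsection{Hardness of Equivalence and of Orientation}

In this subsection we apply the construction with $r=2$.

\begin{Thm}
\label{conp}
Deciding whether two DMGs are Markov equivalent is coNP-complete. This remains true if the two graphs differ in a single bidirected edge, every node lies on at most $12$ edges, and the directed cycles are pairwise disjoint and of length two. Under the exponential time hypothesis, the general problem cannot be solved in time $2^{o(n)}$.
\end{Thm}
\begin{proof}
A statement that holds in exactly one of the two graphs certifies that they are not equivalent, and it can be checked in polynomial time. So the problem is in coNP.

Satisfiability is NP-complete for formulas with at most three literals per clause and at most three occurrences of each variable \cite{Tov84}. Given such a formula, add the clauses $(z_i\vee\bar z_i)$ and apply \ref{construction} with $r=2$. Then $N_1=N$ has a consistent path from $s$ to $t$ if and only if one can pick a literal from each clause without picking a complementary pair. This is the case if and only if the formula is satisfiable. By \ref{dichotomy}, $G^\oto\equiv G^\circ$ if and only if the formula is unsatisfiable. The only directed cycles are $u^1\rightleftarrows u^2$ for $u\in U$, and the degree bound is \ref{sparse}.

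For an arbitrary formula with $m$ variables and $c$ clauses of at most three literals, the same construction has $n=O(m+c)$ nodes. The exponential time hypothesis excludes a satisfiability test in time $2^{o(m+c)}$ \cite{IPZ01}.
\end{proof}

\begin{Rem}
\begin{enumerate}
\item Since $w(G)\le n$, the factor $2^w$ in \ref{fpt} cannot be replaced by $2^{o(w)}$ under the exponential time hypothesis.
\item Unless $\mathrm P=\mathrm{NP}$, no representation that determines exactly the equivalence class can be computed from a DMG in polynomial time. This excludes an efficiently computable analogue of the essential graph of a DAG or of the cyclic partial ancestral graph of \cite{CM23}.
\item Equivalent DAGs are connected by a short sequence of covered edge reversals \cite{Chi95}. Unless $\mathrm{NP}=\mathrm{coNP}$, there is no system of equivalence-preserving moves, each checkable in polynomial time, that connects any two equivalent DMGs in polynomially many steps. Such a sequence would certify equivalence.
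\end{enumerate}
\end{Rem}

A complete discovery algorithm must put an arrowhead at $v$ on an edge $v-y$ exactly if $v$ is a non-ancestor of $y$ throughout the equivalence class. Among acyclic graphs the rules of \cite{Zha08} find all such arrowheads in polynomial time.

\begin{Thm}
\label{arrow}
Given a DMG $G$ with an edge $v\oto y$, it is NP-hard to decide whether $v\notin\Anc^F(y)$ for all DMGs $F\equiv G$. This holds under the restrictions on degrees and cycles in \ref{conp}.
\end{Thm}
\begin{proof}
Take $G=G^\oto$ from the proof of \ref{conp}. If the formula is satisfiable, the answer is yes by \ref{dichotomy}. Otherwise $G\equiv G^\to$, which contains the edge $v\to y$.
\end{proof}

\subsection{The Number of Independence Tests}

We finally apply the construction with $r=3$. The third copy hides the graph $N_1$ from almost all d-separations, and this gives bounds that need no complexity assumption.

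\begin{Thm}
\label{family}
For every $m\ge1$ there are DMGs $G_\emptyset$ and $G_\tau$, $\tau\in\{0,1\}^m$, on the same $n=10m+9$ nodes, all sparse in the sense of \ref{sparse}, such that:
\begin{enumerate}
\item every statement $X\Indep Y\mid Z$ has the same truth value in $G_\emptyset$ as in all but at most one of the graphs $G_\tau$,
\item for every $\tau$, some d-separation of $G_\emptyset$ fails in $G_\tau$,
\item $v$ is a non-ancestor of $y$ throughout the class of each $G_\tau$, whereas the class of $G_\emptyset$ contains a graph with the edge $v\to y$.
\end{enumerate}
\end{Thm}
\begin{proof}
Let $\varphi$ consist only of the clauses $(z_i\vee\bar z_i)$, and let $r=3$. The number of nodes is $3+4m+3(2m+2)=10m+9$. Let $G_\emptyset$ be the graph $G^\circ$ for the edgeless $N_1$. Let $G_\tau$ be the graph $G^\oto$ in which the edges of $N_1$ form the path from $s$ to $t$ through the literals that are true under the assignment $\tau$.

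All these graphs have the same directed edges. So $A:=\Anc(X\cup Y\cup Z)$ is the same set in all of them. By parts 1 and 2 of \ref{gadget}, $M_{G_\tau}(A)=M_{G_\emptyset}(A)$ unless $A$ is critical for $\tau$. In that case $A$ contains every literal that is true under $\tau$, and no complementary pair. This happens for at most one $\tau$, which proves the first claim.

By part 1 of \ref{gadget}, all the graphs $G^\circ$ are equivalent to $G_\emptyset$. The other two claims now follow from \ref{dichotomy} and \ref{turn}.
\end{proof}

\begin{Cor}
\label{queries}
Let $n=10m+9$. Consider algorithms that have an oracle for the d-separations of an unknown DMG on $n$ nodes, which is promised to be sparse in the sense of \ref{sparse}. Every deterministic algorithm that identifies the equivalence class makes at least $2^m$ queries in the worst case. Every randomized algorithm with error probability at most $1/3$ makes at least $2^m/3$ queries. The same bounds hold for deciding whether one given arrowhead is shared by the whole class.
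\end{Cor}
\begin{proof}
By \ref{family} the correct output for $G_\emptyset$ differs from the correct output for each $G_\tau$, and each query tells $G_\emptyset$ apart from at most one $G_\tau$. Run an algorithm with at most $q$ queries on $G_\emptyset$. For some $\tau$, the probability that it makes a query that tells $G_\emptyset$ apart from $G_\tau$ is at most $q/2^m$. Outside this event it behaves identically on the two graphs. So $q/2^m\ge1$ in the deterministic case, and $q/2^m\ge1/3$ in the randomized case.
\end{proof}

\begin{Cor}
Suppose that a list of d-separations of $G_\emptyset$ implies all of $\Ical(G_\emptyset)$ for every Gaussian distribution. Then it has at least $2^m\ge2^{w(G_\emptyset)/2-1}$ members. So the number of statements in \ref{pairwise} must be exponential in the width.
\end{Cor}
\begin{proof}
By \ref{family} a shorter list holds entirely in some $G_\tau$, although some d-separation of $G_\emptyset$ fails there. By \ref{gauss} some member of $\mathcal N(G_\tau)$ satisfies the list and violates that d-separation. The graph $G_\emptyset$ has only $2m+2$ components with more than one node, so $w(G_\emptyset)\le2m+2$.
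\end{proof}

\section{Discussion}

We characterized Markov equivalence under d-separation for graphs with cycles and latent variables by relative skeletons and immoralities, and we showed that deciding it is coNP-complete. Each of the two features is tractable by itself. Hardness requires both many split components tied together by confounding and long induced bidirected paths, since bounding either quantity gives a polynomial-time test.

The results also separate the two criteria of \cite{FM17}. By \cite[Cor.~2.8.4]{FM17}, $\sigma$-separation in $G$ is d-separation in $G^\acy$, which has width $0$. The additional independences of linear and discrete feedback models are therefore what makes equivalence hard. Our bound on the number of tests concerns algorithms that use only conditional independences. It says nothing about methods that also use other constraints on the distribution.

The following questions remain open:
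\begin{enumerate}
\item Is equivalence fixed-parameter tractable in the length $\ell$?
\item What is the exact complexity of the orientation problem in \ref{arrow}? It is NP-hard and lies in $\Pi_2^p$.
\item Can sparse graphs of bounded width be learned with polynomially many independence tests?
\end{enumerate}

\begin{thebibliography}{SRM+98}

\bibitem[ARS09]{ARS09} R.~A. Ali, T.~S. Richardson, and P.~Spirtes, \emph{Markov equivalence for ancestral graphs}, Ann. Statist. \textbf{37} (2009), 2808--2837.

\bibitem[Chi95]{Chi95} D.~M. Chickering, \emph{A transformational characterization of equivalent Bayesian network structures}, Proc. UAI, 1995.

\bibitem[CM23]{CM23} T.~Claassen and J.~M. Mooij, \emph{Establishing Markov equivalence in cyclic directed graphs}, Proc. UAI, 2023. Corrected version: arXiv:2309.03092.

\bibitem[CMH13]{CMH13} T.~Claassen, J.~M. Mooij, and T.~Heskes, \emph{Learning sparse causal models is not NP-hard}, Proc. UAI, 2013.

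\bibitem[Drt16]{Drt16} M.~Drton, \emph{Algebraic problems in structural equation modeling}, arXiv:1612.05994, 2016.

\bibitem[FM17]{FM17} P.~Forr\'e and J.~M. Mooij, \emph{Markov properties for graphical models with cycles and latent variables}, arXiv:1710.08775, 2017.

\bibitem[Fry90]{Fry90} M.~Frydenberg, \emph{The chain graph Markov property}, Scand. J. Statist. \textbf{17} (1990), 333--353.

\bibitem[GMO76]{GMO76} H.~N. Gabow, S.~N. Maheshwari, and L.~J. Osterweil, \emph{On two problems in the generation of program test paths}, IEEE Trans. Software Eng. \textbf{2} (1976), 227--231.

\bibitem[HE20]{HE20} Z.~Hu and R.~J. Evans, \emph{Faster algorithms for Markov equivalence}, Proc. UAI, 2020.

\bibitem[IPZ01]{IPZ01} R.~Impagliazzo, R.~Paturi, and F.~Zane, \emph{Which problems have strongly exponential complexity?}, J. Comput. System Sci. \textbf{63} (2001), 512--530.

\bibitem[Kos99]{Kos99} J.~T.~A. Koster, \emph{On the validity of the Markov interpretation of path diagrams of Gaussian structural equations systems with correlated errors}, Scand. J. Statist. \textbf{26} (1999), 413--431.

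\bibitem[KT05]{KT05} C.~Kang and J.~Tian, \emph{Local Markov property for models satisfying composition axiom}, Proc. UAI, 2005.

\bibitem[MC20]{MC20} J.~M. Mooij and T.~Claassen, \emph{Constraint-based causal discovery using partial ancestral graphs in the presence of cycles}, Proc. UAI, 2020.

\bibitem[Mog23]{Mog23} S.~W. Mogensen, \emph{Weak equivalence of local independence graphs}, arXiv:2302.12541, 2023.

\bibitem[MS26]{MS26} C.~Meek and K.~Sadeghi, \emph{Characterizing and identifying separable graphical models}, arXiv:2607.01057, 2026.

\bibitem[Ric96a]{Ric96a} T.~S. Richardson, \emph{A polynomial-time algorithm for deciding Markov equivalence of directed cyclic graphical models}, Proc. UAI, 1996.

\bibitem[Ric96b]{Ric96b} T.~S. Richardson, \emph{A discovery algorithm for directed cyclic graphs}, Proc. UAI, 1996.

\bibitem[RS02]{RS02} T.~S. Richardson and P.~Spirtes, \emph{Ancestral graph Markov models}, Ann. Statist. \textbf{30} (2002), 962--1030.

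\bibitem[SL14]{SL14} K.~Sadeghi and S.~Lauritzen, \emph{Markov properties for mixed graphs}, Bernoulli \textbf{20} (2014), 676--696.

\bibitem[SR97]{SR97} P.~Spirtes and T.~S. Richardson, \emph{A polynomial time algorithm for determining DAG equivalence in the presence of latent variables and selection bias}, Proc. AISTATS, 1997.

\bibitem[SRM+98]{SRM98} P.~Spirtes, T.~S. Richardson, C.~Meek, R.~Scheines, and C.~Glymour, \emph{Using path diagrams as a structural equation modeling tool}, Sociol. Methods Res. \textbf{27} (1998), 182--225.

\bibitem[Str19]{Str19} E.~V. Strobl, \emph{A constraint-based algorithm for causal discovery with cycles, latent variables and selection bias}, Int. J. Data Sci. Anal. \textbf{8} (2019), 33--56.

\bibitem[Tov84]{Tov84} C.~A. Tovey, \emph{A simplified NP-complete satisfiability problem}, Discrete Appl. Math. \textbf{8} (1984), 85--89.

\bibitem[VP90]{VP90} T.~Verma and J.~Pearl, \emph{Equivalence and synthesis of causal models}, Proc. UAI, 1990.

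\bibitem[YM25]{YM25} B.~Yao and J.~M. Mooij, \emph{$\sigma$-Maximal ancestral graphs}, Proc. UAI, 2025, arXiv:2507.00093.

\bibitem[Zha08]{Zha08} J.~Zhang, \emph{On the completeness of orientation rules for causal discovery in the presence of latent confounders and selection bias}, Artificial Intelligence \textbf{172} (2008), 1873--1896.

\end{thebibliography}

\end{document}
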